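\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\arccosh}{arccosh}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\title[The Dirichlet Series of Progressions of Squares]{An Elementary
Continuation of the Double Dirichlet Series of Progressions of Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hulse, Kuan, Lowry-Duda, and Walker used the spectral theory of automorphic
forms to expand the double Dirichlet series of primitive progressions of three
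squares in Hecke $L$-functions, and so to continue it to $\C^2$. We prove their
theorem from unique factorization in $\Z[\sqrt2]$, one Fourier series, and
Euler's transformation of an alternating sum. The proof uses no automorphic
forms and no functional equations of $L$-functions.
\end{abstract}

\maketitle

\section{Introduction}

Three squares $a^2,b^2,c^2$ form an arithmetic progression (AP) when
$a^2+c^2=2b^2$, and the AP is primitive when $\gcd(a,b)=1$. With $r_1(n)$ the
number of integers whose square is $n$, the primitive APs are enumerated by
\[
  \mathcal{D}(s,w)
  :=\sum_{\substack{n,h\ge1\\ \gcd(n,h)=1}}
  \frac{r_1(h)\,r_1(n)\,r_1(2n-h)}{n^s h^w}.
\]
The principal result of Hulse, Kuan, Lowry-Duda, and
Walker~\cite[Theorem~5.1]{HKLDW} is an explicit expansion of $\mathcal{D}(s,w)$
which continues it meromorphically to $\C^2$. We give a short, self-contained
proof of both the expansion and the continuation.

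The only earlier proof that we know is the original one. It regularizes a
product of theta functions at the cusps of $\Gamma_0(8)$ and spectrally expands
its inner product with a Poincar\'e series. It then shows that only dihedral
Maass forms contribute, and sums over $h$ by means of a Rankin--Selberg
factorization. Finally, it appeals to the continuation of Hecke $L$-functions
and to their polynomial growth in the spectral parameter.

The closest later work is that of Assaf, Kuan, Lowry-Duda, and Walker on
Fibonacci zeta functions. By Poisson summation they obtain a
formula~\cite[Theorem~11]{AKLDW1} which includes the expansion of the part $h=1$
of $\mathcal{D}(s,w)$, and in~\cite{AKLDW2} they recover that formula spectrally.
They point to a similar argument in Darling's solution of a problem of
Silverman~\cite{Silverman}. Our Lemma~\ref{lem:fourier} is this same computation.
Fourier expansion along the units of a real quadratic field is an idea of
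Hecke; see~\cite{Hecke} and~\cite[Ch.~2, \S3]{Siegel}. A remark
in~\cite[\S5]{HKLDW} already notes that the formula for $\mathcal{D}(s,0)$
resembles an expansion of this kind.

Two further steps make the whole theorem elementary. First, we parametrize the
primitive APs by squares in $\Z[\sqrt2]$ before doing any analysis. The Hecke
$L$-functions then appear directly, and we need neither the series for fixed
$h$ nor a symmetric square. Second, we write each $L$-function as an alternating
sum over $\Z^2$ and take finite differences. This gives its continuation and its
growth in a single estimate.

Both steps adapt classical devices. The first imitates the description of
Pythagorean triples by Gaussian integers. The second imitates the continuation
of $\zeta(s)$ by Euler's transformation, for which see Sondow~\cite{Sondow}. Our
contribution is to combine them into a proof of the theorem.

\section*{Outline of Paper and Results}

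Put $\varepsilon=1+\sqrt2$, $R=\log\varepsilon$, $t_m=\pi m/(2R)$, and
$\zeta^{(2)}(z)=(1-2^{-z})\zeta(z)$. Let $\eta$ be the Hecke character
of~\cite{HKLDW}, which we recall in Section~\ref{sec:connections}.

\begin{theorem*}[Theorem~\ref{thm:main}]
For $\Re s>0$ and $\Re(s+w)>\frac12$,
\[
  \mathcal{D}(s,w)
  =\frac{2^{3s}(1-2^{-2s-2w})}{R\,\zeta^{(2)}(4s+4w)\,\Gamma(2s)}
  \sum_{m\in\Z}(-1)^mL(2s+2w,\eta^{2m})\Gamma(s+it_m)\Gamma(s-it_m).
\]
The right side continues $\mathcal{D}(s,w)$ meromorphically to $\C^2$.
\end{theorem*}

Section~\ref{sec:connections} contains the algebra and
Section~\ref{sec:single} the analysis. They are combined in
Section~\ref{sec:double}, which completes the proof.

Section~\ref{sec:applications} is a supplement on the four counting problems
of~\cite{HKLDW}. The parametrization turns them into lattice point counts, which
lower the exponent in the error terms from $\frac38+\epsilon$ to
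$\frac14+\epsilon$. They also show that one of the four main terms needs a
correction when its two parameters are close in size.

\section{Connections to \texorpdfstring{$\Z[\sqrt2]$}{Z[sqrt 2]}}
\label{sec:connections}

The ring $\Z[\sqrt2]$ is a principal ideal domain whose units are
$\pm\varepsilon^n$, $n\in\Z$. For a nonzero element $\alpha=x+y\sqrt2$, write
\[
  \alpha'=x-y\sqrt2,\qquad N(\alpha)=|\alpha\alpha'|,\qquad
  u(\alpha)=\log|\alpha/\alpha'|.
\]
As $\varepsilon'=-1/\varepsilon$, we have
$u(\pm\varepsilon^n\alpha)=u(\alpha)+2nR$. Hence
$\eta(\mathfrak a)=\sgn(\alpha\alpha')e^{i\pi u(\alpha)/(2R)}$ is well defined on
nonzero ideals $\mathfrak a=(\alpha)$. Its even powers and their $L$-functions
are
\[
  \eta^{2m}(\mathfrak a)=e^{2it_mu(\alpha)},\qquad
  L(z,\eta^{2m})=\sum_{\mathfrak a}
  \frac{\eta^{2m}(\mathfrak a)}{N(\mathfrak a)^z},
\]
the series being absolutely convergent for $\Re z>1$.

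\subsection{Primitive elements}

Call $\alpha$, and the ideal $(\alpha)$, \emph{primitive} if $\alpha$ and
$\alpha'$ are coprime. This holds exactly when $x$ is odd and $\gcd(x,y)=1$.
Indeed, the prime $\sqrt2$ divides $\alpha$ and $\alpha'$ exactly when $x$ is
even, and any other prime divides both exactly when it divides $x$ and $y$.

Each nonzero element is uniquely $(\sqrt2)^kd\alpha$ with $k\ge0$, $d$ odd and
positive, and $\alpha$ primitive: remove the largest power of $\sqrt2$, and then
the gcd of the coordinates. Multiplication by a unit affects only $\alpha$. The
factor $(\sqrt2)^kd$ has $N=2^kd^2$ and $u=0$, so summing over $k$ and $d$ gives
\begin{equation}\label{eq:primitive}
  L(z,\eta^{2m})=\frac{\zeta^{(2)}(2z)}{1-2^{-z}}
  \sum_{\mathfrak a\ \mathrm{primitive}}
  \frac{\eta^{2m}(\mathfrak a)}{N(\mathfrak a)^z}
  \qquad(\Re z>1).
\end{equation}
(This is a standard manipulation; compare~\cite[\S3]{PS}.)

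\subsection{Parametrizing the progressions}

Let $\mathcal T$ be the set of $(a,b,c)\in\Z^3$ with $a^2+c^2=2b^2$, $a,b>0$,
and $\gcd(a,b)=1$. Both signs of $c$ are allowed.

\begin{lemma}\label{lem:param}
The equations $a=N(\alpha)$ and $c+b\sqrt2=\varepsilon\alpha^2$ define a
bijection from the primitive elements $\alpha$, taken up to sign, onto
$\mathcal T$. Under it,
\begin{equation}\label{eq:cosh}
  b=\frac{a\cosh v}{\sqrt2},\qquad c=a\sinh v,
  \qquad\text{where } v=u(\alpha)+R.
\end{equation}
\end{lemma}

\begin{proof}
Let $\alpha$ be primitive. Then $b\sqrt2+c=\varepsilon\alpha^2=ae^{v}$, and
conjugation gives $b\sqrt2-c=\varepsilon^{-1}(\alpha')^2=ae^{-v}$. This
proves~\eqref{eq:cosh}, and with it $b>0$ and $2b^2-c^2=a^2$. As
$\varepsilon\alpha^2$ is primitive, $\gcd(b,c)=1$, and so $\gcd(a,b)=1$.

Conversely, let $(a,b,c)\in\mathcal T$ and $\xi=c+b\sqrt2$. If $c$ were even,
then $a$ and hence $b$ would be even. A prime dividing $b$ and $c$ would divide
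$a$. Thus $\xi$ is primitive. Since $\xi\xi'=-a^2$, unique factorization makes
$\xi$ a unit times a square, so $\xi=\pm\alpha^2$ or $\pm\varepsilon\alpha^2$.
From $\xi\xi'<0$ and $b>0$ we get $\xi>0>\xi'$, which leaves only
$\xi=\varepsilon\alpha^2$. Here $\alpha$ is unique up to sign, has $N(\alpha)=a$,
and is primitive because it divides $\xi$.
\end{proof}

\section{Two Series in One Variable}\label{sec:single}

\subsection{The sum over units}

\begin{lemma}\label{lem:fourier}
For $\Re s>0$ and $v\in\R$,
\[
  \sum_{n\in\Z}\bigl(2\cosh(v+2nR)\bigr)^{-2s}
  =\sum_{m\in\Z}\frac{\Gamma(s+it_m)\Gamma(s-it_m)}{4R\,\Gamma(2s)}\,e^{2it_mv},
\]
and both series converge absolutely.
\end{lemma}

\begin{proof}
The function $(2\cosh v)^{-2s}$ and its derivatives decay exponentially. The
left side is therefore smooth with period $2R$, and it equals its absolutely
convergent Fourier series. The substitution $r=e^{2v}$ turns the $m$th
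coefficient into Euler's beta integral:
\begin{align*}
  \frac1{2R}\int_{\R}\frac{e^{-2it_mv}\,dv}{(2\cosh v)^{2s}}
  &=\frac1{4R}\int_0^\infty\frac{r^{s-it_m}}{(1+r)^{2s}}\,\frac{dr}{r}\\
  &=\frac{\Gamma(s+it_m)\Gamma(s-it_m)}{4R\,\Gamma(2s)}.\qedhere
\end{align*}
\end{proof}

\subsection{The Hecke \texorpdfstring{$L$}{L}-functions}

The next lemma is usually deduced from Hecke's functional
equation~\cite{Hecke} and the Phragm\'en--Lindel\"of principle. We prove it
directly.

\begin{lemma}\label{lem:hecke}
For each $m\in\Z$, the function $(2^{1-z}-1)L(z,\eta^{2m})$ extends to an entire
function. For each compact $K\subset\C$ there is a $k$ such that these functions
are $O_K((1+|m|)^k)$ on $K$.
\end{lemma}

\begin{proof}
The formulas for $N$ and $u$ make sense for all $(x,y)\in\R^2$ off the lines
$x=\pm y\sqrt2$. Fix $\phi\in C_c^\infty(\R)$ with
$\sum_n\phi(v+2nR)=\frac12$ for all $v$; for example, convolve the indicator of
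$[0,2R)$ with a bump function of integral $\frac12$. Put
\[
  F(x,y)=\phi(u)\,e^{2it_mu}N^{-z},
\]
with $F=0$ on the two lines. Each value of $F$ is entire in $z$. As $\phi$ has
compact support, $F$ vanishes near every nonzero point of these lines. So $F$ is
smooth on $\R^2\setminus\{0\}$, and it is homogeneous of degree $-2z$.

Suppose $\Re z>1$, so that $F$ is absolutely summable over $\Z^2$. The weights
$\phi(u)$ of the generators $\pm\varepsilon^n\alpha$ of an ideal add up to $1$.
Hence $\sum_{\Z^2}F=L(z,\eta^{2m})$. The points with $x$ even are the multiples
of $\sqrt2$, and they contribute $2^{-z}L(z,\eta^{2m})$. Writing
$\Delta F(x,y)=F(x,y)-F(x+1,y)$, we obtain
\begin{equation}\label{eq:euler}
  (2^{1-z}-1)L(z,\eta^{2m})=\sum_{\Z^2}(-1)^xF(x,y)
  =2^{-k}\sum_{\Z^2}(-1)^x\Delta^kF(x,y)
\end{equation}
for every $k\ge1$, since each application of $\Delta$ doubles the alternating
sum.

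Now let $z$ range over any compact set $K$. The derivative $\partial_x^kF$ is
homogeneous of degree $-2z-k$ and is $O_{K,k}((1+|m|)^k)$ on the unit circle. Up
to sign, $\Delta^kF(x,y)$ is an average of $\partial_x^kF$ over the segment from
$(x,y)$ to $(x+k,y)$. Thus
\[
  \Delta^kF(x,y)\ll_{K,k}(1+|m|)^k\,|(x,y)|^{-2\Re z-k}
  \qquad\text{for }|(x,y)|>2k.
\]
The finitely many other terms are $O_{K,k}(1)$. The last series
in~\eqref{eq:euler} therefore converges locally uniformly on $\Re z>1-k/2$, and
it is $O((1+|m|)^k)$ on compact subsets of this half-plane. Since $k$ is
arbitrary, the lemma follows.
\end{proof}

\section{The Double Dirichlet Series}\label{sec:double}

\begin{theorem}\label{thm:main}
Write $z=2s+2w$. For $\Re s>0$ and $\Re z>1$, the series $\mathcal{D}(s,w)$
converges absolutely and
\begin{equation}\label{eq:main}
  \mathcal{D}(s,w)
  =\frac{2^{3s}(1-2^{-z})}{R\,\zeta^{(2)}(2z)\,\Gamma(2s)}
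  \sum_{m\in\Z}(-1)^mL(z,\eta^{2m})\Gamma(s+it_m)\Gamma(s-it_m).
\end{equation}
The right side continues $\mathcal{D}(s,w)$ meromorphically to $\C^2$.
\end{theorem}

\begin{proof}
A nonzero term of $\mathcal{D}(s,w)$ has $h=a^2$ and $n=b^2$ with $a,b>0$. Then
$r_1(h)r_1(n)=4$, and $r_1(2n-h)$ counts the possible $c$. Hence
$\mathcal{D}(s,w)=4\sum_{\mathcal T}b^{-2s}a^{-2w}$. Apply
Lemma~\ref{lem:param}, and collect the generators $\varepsilon^n\alpha$ of each
primitive ideal:
\[
  \mathcal{D}(s,w)=4\cdot2^{3s}
  \sum_{(\alpha)\ \mathrm{primitive}}\frac1{N(\alpha)^{z}}
  \sum_{n\in\Z}\bigl(2\cosh(u(\alpha)+R+2nR)\bigr)^{-2s}.
\]
With $\Re s$ in place of $s$, the inner sum is a continuous periodic function of
$u(\alpha)$, hence bounded. So the double sum converges absolutely. Since
$e^{2it_m(u(\alpha)+R)}=(-1)^m\eta^{2m}((\alpha))$, Lemma~\ref{lem:fourier} gives
the absolutely convergent expansion
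\[
  \mathcal{D}(s,w)=\frac{2^{3s}}{R\,\Gamma(2s)}
  \sum_{m\in\Z}(-1)^m\Gamma(s+it_m)\Gamma(s-it_m)
  \sum_{\mathfrak a\ \mathrm{primitive}}
  \frac{\eta^{2m}(\mathfrak a)}{N(\mathfrak a)^z}.
\]
By~\eqref{eq:primitive}, this is~\eqref{eq:main}.

For the continuation, fix a ball in $\C^2$ and multiply the series
in~\eqref{eq:main} by $2^{1-z}-1$. By Lemma~\ref{lem:hecke}, the factors
$(2^{1-z}-1)L(z,\eta^{2m})$ are holomorphic and polynomially bounded in $m$ on
the ball. For large $|m|$, the gamma factors are holomorphic on the ball and, by
Stirling's formula, decay exponentially in $|m|$, uniformly there. So the series
is a finite sum of meromorphic functions plus a uniformly convergent sum of
holomorphic ones. The factor in front of it is meromorphic because $\zeta$ and
$\Gamma$ are.
\end{proof}

\begin{remark}
The expansion for fixed $h$ in~\cite[Theorem~4.1]{HKLDW} was not needed, but it
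also follows from Lemma~\ref{lem:fourier}. The solutions of $2b^2-c^2=h$ with
$b>0$ are the elements $\xi=c+b\sqrt2$ with $N(\xi)=h$ and $\xi>0>\xi'$. Every
ideal of norm $h$ has such a generator, unique up to powers of $\varepsilon^2$.
With $v=u(\xi)/2$ we have $b=\sqrt{h/2}\,\cosh v$ and
$e^{2it_mv}=(-1)^m\eta^m((\xi))$. Hence, for $\Re s>0$,
\[
  \sum_{n\ge1}\frac{r_1(n)r_1(2n-h)}{n^s}
  =\frac{2^{3s-1}}{R\,\Gamma(2s)h^s}
  \sum_{m\in\Z}(-1)^m\lambda_m(h)\Gamma(s+it_m)\Gamma(s-it_m),
\]
where $\lambda_m(h)=\sum_{N(\mathfrak a)=h}\eta^m(\mathfrak a)$.
\end{remark}

\section{Applications to Counting APs}\label{sec:applications}

\subsection{Statement of results}

In this section we count primitive APs $\{a^2,b^2,c^2\}$ with $0<a\le b\le c$.
By~\eqref{eq:cosh} and $\sinh R=1$, these are the triples in $\mathcal T$ with
$v\ge R$. The following should be compared with Theorems~7.1, 8.1, 8.4, and~8.3
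of~\cite{HKLDW}, in that order.

\begin{theorem}\label{thm:counts}
Let $X\ge2$ and $0<\delta\le1$. Up to an error $O(X^{1/4}\log X)$, the number of
primitive APs is
\begin{enumerate}
\item $\frac{2}{\pi^2}\arcsin(\sqrt{\delta/2})\,X^{1/2}$ under the conditions
$b^2\le X$ and $(a/b)^2\le\delta$;
\item $\frac{\sqrt2}{\pi^2}R\,X^{1/2}$ under the condition $c^2\le X$;
\item $\frac{2\sqrt2}{\pi^2}\,{}_2F_1(\frac14,\frac12;\frac54;\frac12)\,X^{1/2}$
under the condition $ab\le X$.
\end{enumerate}
If $1\le Y\le X$ and $\rho=\sqrt{2X/Y}$, then the number with $a^2\le Y$ and
$b^2\le X$ is
\begin{equation}\label{eq:XY}
  \frac{\sqrt2}{\pi^2}
  \Bigl(\arccosh\rho-R+\rho\arcsin\frac1\rho\Bigr)Y^{1/2}
  +O(Y^{1/4}\log^2X).
\end{equation}
\end{theorem}

The method, lattice point counting with M\"obius inversion, is the classical one
for Pythagorean triangles; see Lambek and Moser~\cite{LM}, following
Lehmer~\cite{Lehmer}.

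\subsection{A lattice point count}

\begin{proposition}\label{prop:count}
Let $g$ be positive, continuous, non-increasing, and integrable on
$[v_0,\infty)$, and put $g_n=g(v_0+2nR)$. The number of triples in $\mathcal T$
with $v\ge v_0$ and $a\le g(v)$ is
\[
  \frac{\sqrt2}{\pi^2}\int_{v_0}^\infty g(v)\,dv
  +O\Bigl(\log(2+g_0)\sum_{n\ge0}\sqrt{g_n}\Bigr),
\]
with an absolute implied constant.
\end{proposition}

\begin{proof}
Consider the triples with $v\in I_n=[v_0+2nR,\,v_0+2(n+1)R)$. In
Lemma~\ref{lem:param} take $\alpha>0$, and multiply $\alpha$ by a power of
$\varepsilon$ which moves the range of $u$ to an interval $J\subset[0,4R]$. These
triples then correspond to the primitive points $(x,y)$ of the region $\Omega$
given by
\[
  (\alpha,\alpha')=\sqrt N\,(e^{u/2},\pm e^{-u/2}),\qquad
  u\in J,\quad 0<N\le\tilde g(u),
\]
where $\tilde g$ is a translate of $g|_{I_n}$. For each sign,
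$dx\,dy=dN\,du/(4\sqrt2)$, so $\Omega$ has area
$A=\frac1{2\sqrt2}\int_{I_n}g\ll g_n$. As $\tilde g$ is monotone, $\Omega$ is
bounded by two closed curves of length $O(\sqrt{g_n})$.

For odd $d$, the points with $x$ odd and $d\mid\gcd(x,y)$ form a translate of
$2d\Z\times d\Z$. If $d\le\sqrt{g_n}$, the boundary meets $O(\sqrt{g_n}/d)$ cells
of this grid, so $\Omega$ contains $A/(2d^2)+O(\sqrt{g_n}/d)$ of its points. If
$d>\sqrt{g_n}$ it contains none, because they have $N\ge d^2$. We have
$\sum_{d\ \mathrm{odd}}\mu(d)d^{-2}=8/\pi^2$ and
$A\sum_{d>\sqrt{g_n}}d^{-2}\ll\sqrt{g_n}$. M\"obius inversion therefore gives
$4A/\pi^2+O(\sqrt{g_n}\log(2+g_n))$ primitive points. Now sum over $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counts}]
In case (1), choose $v_0\ge R$ with $\cosh v_0=\sqrt{2/\delta}$. In the other
cases, take $v_0=R$. By~\eqref{eq:cosh}, the four problems are those of
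Proposition~\ref{prop:count} with $g(v)$ equal to
\[
  \frac{\sqrt{2X}}{\cosh v},\qquad
  \frac{\sqrt X}{\sinh v},\qquad
  \frac{2^{1/4}\sqrt X}{\sqrt{\cosh v}},\qquad
  \sqrt Y\min\Bigl(1,\frac{\rho}{\cosh v}\Bigr),
\]
respectively. The sum $\sum\sqrt{g_n}$ is $O(X^{1/4})$ in the first three cases
and $O(Y^{1/4}\log X)$ in the last. The main terms follow from
\begin{gather*}
  \int_{t}^\infty\frac{dv}{\cosh v}=\arcsin\frac1{\cosh t}\quad(t\ge0),
  \qquad
  \int_R^\infty\frac{dv}{\sinh v}=R,\\
  \int_R^\infty\frac{dv}{\sqrt{\cosh v}}
  =\int_0^{1/\sqrt2}\frac{dr}{\sqrt{r(1-r^2)}}
  =2^{3/4}\,{}_2F_1(\tfrac14,\tfrac12;\tfrac54;\tfrac12),
\end{gather*}
where in the last line we put $r=1/\cosh v$ and integrate the binomial series.
\end{proof}

\begin{remark}
The expression in large parentheses in~\eqref{eq:XY} equals
\[
  \tfrac12\log(X/Y)+1+\tfrac32\log2-R+O(Y/X).
\]
This recovers~\cite[Theorem~8.3]{HKLDW} with an additional error
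$O(Y^{3/2}/X)$, which the error stated there absorbs when $Y\le X^{8/9}$. The
additional term cannot be dropped in the full range $Y\le X$. At $Y=X$, both
\eqref{eq:XY} and the case $\delta=1$ of~\cite[Theorem~7.1]{HKLDW} give the
leading coefficient $1/(2\pi)=0.1591\ldots$, whereas the formula
of~\cite[Theorem~8.3]{HKLDW} gives $0.1659\ldots$.
\end{remark}

\end{document}
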